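\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Thermodynamic formalism for uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equilibrium states of non-injective uniformly quasiregular self-maps of closed Riemannian manifolds of any dimension $n\ge2$. We prove that a H\"older potential on the Julia set either has an equilibrium state of zero entropy, or has a unique equilibrium state, which is exponentially mixing and obeys the central limit theorem, the law of the iterated logarithm and a large deviation estimate. No expansion is assumed, and the branch set is arbitrary. The proof gives a spectral gap for the transfer operator.
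\end{abstract}

\maketitle

\section{Introduction}

For a mixing, uniformly expanding map, every H\"older potential has exactly one equilibrium state, and this measure has strong statistical properties (see \cite{PU}). Much of this picture survives for rational maps of the Riemann sphere, in spite of critical points. Denker--Urba\'nski \cite{DU} and Przytycki \cite{Pr90} obtained existence and uniqueness when the pressure of the potential exceeds its supremum. Limit theorems and exponential mixing followed in \cite{DPU}, \cite{Ha} and \cite{SUZ}.

The counterparts of rational maps in higher real dimension are the \emph{uniformly quasiregular} maps of Iwaniec--Martin \cite{IM}: branched coverings all of whose iterates distort infinitesimal balls by at most a fixed factor. Their ergodic theory is much less developed. Okuyama--Pankka \cite{OP} construct a balanced mixing measure whose support is the Julia set. Kangasniemi--Okuyama--Pankka--Sahlsten \cite{KOPS} show that the topological entropy is the logarithm of the degree, provided the manifold is not a rational homology sphere. Both works concern the potential $\varphi=0$. We know of no earlier result for non-constant potentials in dimension $n\geq 3$ which does not assume some form of expansion.

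In this paper we extend the theory of H\"older potentials from rational maps to all uniformly quasiregular maps. Let $J$ be the Julia set, let $M(f)$ be the set of invariant probability measures on $J$, and let $P(\varphi)$ be the pressure of a continuous function $\varphi:J\to\R$. As in \cite{IRL}, we call $\varphi$ \emph{hyperbolic} if
$$A(\varphi):=\max_{\nu\in M(f)}\int\varphi\,d\nu<P(\varphi).$$
This holds precisely when $\varphi$ has no equilibrium state of zero entropy. We prove two theorems.

\begin{theorem}\label{T:main}
Let $f$ be a uniformly quasiregular self-map of degree $d\ge2$ of a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. Let $\varphi:J\to\R$ be H\"older continuous and hyperbolic. Then:
\begin{enumerate}
\item There is a unique equilibrium state $\mu_\varphi$. It has positive entropy, its support is $J$, and it vanishes on the branch set. For every H\"older function $\psi:J\to\R$, the function $t\mapsto P(\varphi+t\psi)$ is real analytic near $0$.
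\item (Exponential mixing) For each $\beta\in(0,1]$ there are $C>0$ and $\theta<1$ such that for all $\beta$-H\"older $\psi$, all $\chi\in L^1(\mu_\varphi)$ and all $m\ge0$,
$$\left|\int\psi\,(\chi\circ f^m)\,d\mu_\varphi-\int\psi\,d\mu_\varphi\int\chi\,d\mu_\varphi\right|\le C\theta^m\|\psi\|_{C^\beta}\|\chi\|_{L^1(\mu_\varphi)}.$$
\item[] Now let $\psi:J\to\R$ be H\"older with $\int\psi\,d\mu_\varphi=0$, and put $S_m\psi:=\sum_{j<m}\psi\circ f^j$.
\item (Central limit theorem) The limit $\sigma^2:=\lim_m\frac1m\int(S_m\psi)^2d\mu_\varphi$ exists, and $S_m\psi/\sqrt m$ converges in law to the centered Gaussian of variance $\sigma^2$.
\item (Law of the iterated logarithm) Almost everywhere with respect to $\mu_\varphi$,
$$\limsup_{m\to\infty}\frac{S_m\psi}{\sqrt{2m\log\log m}}=\sigma.$$
\item We have $\sigma=0$ exactly when $\psi=u\circ f-u$ for some $u\in C(J)$.
\item A hyperbolic H\"older potential $\varphi'$ satisfies $\mu_{\varphi'}=\mu_\varphi$ exactly when $\varphi-\varphi'=u\circ f-u+c$ for some $u\in C(J)$ and $c\in\R$.
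\item (Large deviations) Suppose that $\sigma>0$, that $t\ne0$ and that $\varphi+t\psi$ is hyperbolic. With $a:=\int\psi\,d\mu_{\varphi+t\psi}$,
$$\lim_{m\to\infty}\frac1m\log\mu_\varphi\{tS_m\psi\ge tam\}=P(\varphi+t\psi)-P(\varphi)-ta.$$
\end{enumerate}
\end{theorem}

Hyperbolicity cannot be omitted, even for rational maps: the geometric potential of a parabolic map may have two ergodic equilibrium states (see \cite{ADU}). The second theorem gives two ways to check it. For rational maps, part (2) is contained in \cite{IRL}.

\begin{theorem}\label{T:criteria}
Let $f$ be as in Theorem \ref{T:main}. A H\"older function $\varphi:J\to\R$ is hyperbolic in each of the following cases:
\begin{enumerate}
\item $\max\varphi-\min\varphi<\log d$;
\item there are $r,C>0$ and $\theta<1$ such that for all $y\in J$ and $m\ge0$, each component of $f^{-m}(B(y,r))$ has diameter at most $C\theta^m$.
\end{enumerate}
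\end{theorem}

The one-dimensional proofs use the finiteness of the critical set. For $n\ge3$ a non-empty branch set is uncountable, and the map need not be Lipschitz. We rely instead on the quasi-invariance of the energy $\int|\nabla v|^n$. By H\"older's inequality, the normalized transfer operator of a hyperbolic potential contracts this energy up to a lower order term. Finite energy just fails to imply continuity, so we also measure the energy on unions of few small balls. This costs a power of the local degree of $f^m$ on $J$, which turns out to grow subexponentially.

Several ingredients have antecedents. Sobolev spaces were used for transfer operators of rational maps by Makarov--Smirnov \cite{MS}. The closest work in method is that of Bianchi--Dinh \cite{BD} on potentials of small oscillation on $\mathbb P^k(\mathbb C)$. From it we take the ideas of strengthening an energy norm by a logarithmic modulus, and of interpolating with the uniform norm to admit H\"older functions. Our upper bound for the pressure is a weighted form of Gromov's volume argument \cite{Gr}, which was adapted to quasiregular maps in \cite{KOPS}. The principle that no entropy is lost in a tree of preimages when orbits seldom approach the branch set appears in \cite{Pr85} and \cite[Section 3]{DPTUZ}.

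Section \ref{S:def} collects the background. In Section \ref{S:branch} we control the branching on $J$, and in Section \ref{S:pressure} we bound the pressure. The spectral gap is proved in Section \ref{S:gap}. Section \ref{S:eq} contains the proofs of Theorem \ref{T:main} (1)--(4) and Theorem \ref{T:criteria}, and Section \ref{S:cohom} treats the remaining claims.

\section{Definitions}\label{S:def}

\subsection{Uniformly quasiregular maps}

Let $M$ be a closed, connected, oriented Riemannian $n$-manifold, $n\ge2$, with distance $\rho$. A non-constant continuous map $g:M\to M$ of class $W^{1,n}$ is \emph{$K$-quasiregular} if almost everywhere
$$K^{-1}\max_{|\xi|=1}|Dg\,\xi|^n\le\det Dg\le K\min_{|\xi|=1}|Dg\,\xi|^n .$$

\begin{definition}
A map $f:M\to M$ is \emph{uniformly quasiregular} if all its iterates are $K$-quasiregular with the same $K$. Its \emph{Julia set} $J$ consists of the points having no neighborhood on which the iterates are equicontinuous.
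\end{definition}

We fix such a map $f$, of degree $d\ge2$. The set $J$ is compact, satisfies $f^{-1}(J)=J$, and does not change if $f$ is replaced by an iterate. It is non-empty because the degrees of the iterates are unbounded.

Fix a small $r_*>0$ such that balls of radius $2r_*$ are $2$-bi-Lipschitz to Euclidean balls via the exponential map. We use the following standard properties of a $K$-quasiregular map $g$. The constants $C$ and $\alpha\in(0,1]$ in them depend only on $n$ and $K$.

\begin{itemize}
\item[(Q1)] The map $g$ is discrete and open. Its local degree $i(x,g)\ge1$ is multiplicative under composition, and each $x$ has a neighborhood on which $g$ is at most $i(x,g)$-to-one. The \emph{branch set} $B_g:=\{x: i(x,g)>1\}$ is closed. If $V$ is a domain and $U$ is a component of $g^{-1}(V)$, then $\sum_{x\in U\cap g^{-1}(y)}i(x,g)$ is positive and independent of $y\in V$. For $V=M$ it equals $\deg g$. See \cite[I.4]{Ri}.
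\item[(Q2)] The set $g(B_g)$ is null, $\det Dg>0$ almost everywhere, and the change of variables formula holds \cite[I.4.14, II.7.4]{Ri}.
\item[(Q3)] If $r\le r_*$ and $g(B(x,r))\subset B(g(x),r_*)$, then
$$\rho(g(x),g(y))\le C\big(\rho(x,y)/r\big)^\alpha\quad\text{for }y\in B(x,r)$$
(see \cite[III.1.11]{Ri}). Moreover, by Gehring's oscillation lemma for monotone Sobolev functions,
$$\big(\diam g(B(x,2r/3))\big)^n\le C\int_{B(x,r)}\|Dg\|^n .$$
\item[(Q4)] For each $x$ we have $\rho(g(x),g(y))=O(\rho(x,y)^b)$ as $y\to x$, where $b=\alpha\, i(x,g)^{1/(n-1)}$. The implied constant may depend on $x$ and $g$ \cite[III.4.7]{Ri}.
\item[(Q5)] The push-forward $g_*v(y):=\sum_{g(x)=y}i(x,g)v(x)$ preserves both $C(M)$ and $C(M)\cap W^{1,n}(M)$; see \cite[Chapter 14]{HKM} and \cite{OP}. Off $g(B_g)$ it is locally a sum of compositions with quasiconformal maps, so for almost every $y$,
$$|\nabla g_*v(y)|\le\sum_{g(x)=y}|\nabla v(x)|\,\|Dg(x)^{-1}\|.$$
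\end{itemize}

We also need Montel's theorem in this form: \emph{if an open set $U$ meets $J$, then $\bigcup_{m\ge0}f^m(U)$ has finite complement.} Indeed, Zalcman's rescaling (see \cite{BH}) gives a non-constant quasiregular map $\R^n\to M$. By degree theory it omits every point omitted by all $f^m|_U$. Such a map omits only finitely many points, by the Picard theorem of Holopainen--Rickman \cite{HR} (the case $n=2$ is classical).

\begin{lemma}\label{L:holder}
There is $C_0>1$ such that $\rho(f^m(x),f^m(y))\le C_0^{m+1}\rho(x,y)^\alpha$ for all $x,y\in M$ and $m\ge0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $f(B(z,\delta))\subset B(f(z),r_*)$ for all $z$, and choose $\theta\in(0,1)$ with $C\theta^\alpha<\delta$. By (Q3) and induction, $f^m(B(x,\theta^mr_*))\subset B(f^m(x),r_*)$. The claim follows from (Q3) if $\rho(x,y)<\theta^mr_*$, and from $\diam M<\infty$ otherwise.
\end{proof}

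In particular, if $\varphi$ is $\beta$-H\"older, then all the sums $S_m\varphi$ are H\"older with the same exponent $\alpha\beta$.

\subsection{Equilibrium states and transfer operators}

For a continuous $\varphi:J\to\R$, the \emph{pressure} is
$$P(\varphi):=\sup_{\nu\in M(f)}\Big(h_\nu(f)+\int\varphi\,d\nu\Big),$$
and an \emph{equilibrium state} is a measure attaining the supremum. By the variational principle, $P(\varphi)$ can also be computed from separated sets \cite{PU}.

The \emph{transfer operator} acts on $C(J)$ by $\LL_\varphi u:=f_*(e^\varphi u)$. Put
$$Z_m:=\max_J\LL_\varphi^m1,\qquad W_m:=\max_Je^{S_m\varphi},\qquad\Lambda(\varphi):=\lim_m\tfrac1m\log Z_m=\inf_m\tfrac1m\log Z_m.$$
Clearly $W_m\le Z_m$, and taking limits of empirical measures gives $\frac1m\log W_m\to A(\varphi)$. Hence $A(\varphi)\le\Lambda(\varphi)$. Both $A$ and $\Lambda$ are $1$-Lipschitz in the uniform norm.

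\section{Branching on the Julia set}\label{S:branch}

A periodic branch point is superattracting \cite{HMM}. We begin by extending this fact from periodic orbits to invariant measures.

\begin{lemma}\label{L:null}
Every $\nu\in M(f)$ satisfies $\nu(B_f)=0$.
\end{lemma}

\begin{proof}
Suppose not. We may take $\nu$ ergodic, and then $i(x,f^m)\to\infty$ almost everywhere. Put $b:=(2/\alpha)^2$. Choose $N$ such that $g:=f^N$ satisfies $\alpha\,i(x,g)^{1/(n-1)}>b$ on a set of measure greater than $1/2$.

By Lemma \ref{L:holder} and (Q4), there is $r_0\in(0,1)$ with two properties. First, $\rho(g(x),g(y))\le\rho(x,y)^{\alpha/2}$ whenever $\rho(x,y)<r_0$. Second, the set
$$G:=\{x\in J:\rho(g(x),g(y))\le\rho(x,y)^b\text{ for all }y\in B(x,r_0)\}$$
has measure greater than $1/2$. Let $a:=b$ on $G$ and $a:=\alpha/2$ elsewhere. Then $\int\log a\,d\nu\ge\frac12\log(2/\alpha)>0$. By Birkhoff's theorem, there is $x\in J$ for which the products $a_k:=\prod_{j<k}a(g^j(x))$ tend to infinity.

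Choose $r\in(0,1)$ with $r^{a_k}<r_0$ for all $k\ge0$. By induction, $\rho(g^k(x),g^k(y))\le r^{a_k}$ for all $y\in B(x,r)$ and all $k$. Hence $\diam f^m(B(x,r))\to0$, which contradicts $x\in J$.
\end{proof}

\begin{corollary}\label{C:subexp}
The numbers $D_m:=\max_{x\in J}i(x,f^m)$ satisfy $\frac1m\log D_m\to0$.
\end{corollary}

\begin{proof}
Let the maximum be attained at $x_m$, and let $\nu_m:=\frac1m\sum_{j<m}\delta_{f^j(x_m)}$. Then $\frac1m\log D_m\le\nu_m(B_f)\log d$. Every limit point of $(\nu_m)$ lies in $M(f)$, and $B_f$ is closed. So $\nu_m(B_f)\to0$ by Lemma \ref{L:null}.
\end{proof}

The local degree governs the size of the preimages of small balls.

\begin{lemma}\label{L:pullback}
There is $c_0=c_0(n,K)\in(0,1)$ with the following property. For each $N\ge1$ there are a neighborhood $V_N$ of $J$ and $r_N>0$ such that, for all $y\in M$ and $r\le r_N$, the set $V_N\cap f^{-N}(B(y,r))$ is covered by $d^N$ balls of radius $r^{c_0/D_N}$.
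\end{lemma}

\begin{proof}
Let $g:=f^N$. By (Q1) and compactness, there is $\delta\in(0,r_*/2)$ such that $g$ is at most $D_N$-to-one on every ball of radius $2\delta$ centered in $J$. Let $V_N$ be the $\delta$-neighborhood of $J$. Since $g$ is discrete and $M$ is compact, there is $r'\in(0,r_*)$ such that every component of the preimage of a ball of radius $r'$ has diameter less than $\delta$.

Let $r<r'$. The set $g^{-1}(B(y,r))$ has at most $d^N$ components. Let $U$ be one which meets $V_N$, and let $U'\supset U$ be the corresponding component of $g^{-1}(B(y,r'))$. Then $g$ is at most $D_N$-to-one on $U'$. Define
$$\omega(z):=\min\Big\{1,\frac{\log^+(r'/\rho(y,z))}{\log(r'/r)}\Big\},$$
and let $v:=\omega\circ g$ on $U'$ and $v:=0$ elsewhere. Then $v\in C(M)\cap W^{1,n}(M)$, and
$$\int|\nabla v|^n\le KD_N\int|\nabla\omega|^n\le CD_N\big(\log(r'/r)\big)^{1-n}.$$
On the other hand, $v=1$ on the continuum $\overline U$, and $v=0$ outside a ball of radius $r_*$ centered in $U$. The extremal property of the Gr\"otzsch condenser \cite[Section 7]{Vu} gives
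$$\int|\nabla v|^n\ge c\big(\log(Cr_*/\diam U)\big)^{1-n}.$$
Thus $\log(Cr_*/\diam U)\ge c'D_N^{-1}\log(r'/r)$, with $c'=c'(n,K)\in(0,1)$. For small $r$ this yields $\diam U<r^{c'/(2D_N)}$.
\end{proof}

\begin{lemma}\label{L:dense}
For every $y\in J$ and $k\ge1$, the set $\bigcup_{m\geq 0} f^{-km}(y)$ is dense in $J$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f^k$, we may assume $k=1$. Let $U$ be an open set meeting $J$, and let $F$ be the finite set $M\setminus\bigcup_{m\ge0}f^m(U)$. Then $f^{-1}(F)\subset F$. As $f$ is onto, it permutes $F$, and each point of $F$ has a single preimage. So $F$ consists of periodic branch points, and $F\cap J=\emptyset$ by Lemma \ref{L:null}.
\end{proof}

\section{An upper bound for the pressure}\label{S:pressure}

Write $\rho_m(x,y):=\max_{0\le j<m}\rho(f^j(x),f^j(y))$, and let $B_m(x,\epsilon)$ be the open ball for this metric.

\begin{lemma}\label{L:bowen}
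There is $c>0$ such that for each $\epsilon>0$, all large $m$ and all $x\in M$,
$$\sum_{j<m}\int_{B_m(x,\epsilon)}\|Df^j\|^n\ge c\,m^{-2n}.$$
\end{lemma}

\begin{proof}
Put $\eta:=m^{-2}$, and let $r(y)$ be the largest $r$ with $B(y,r)\subset B_m(y,\eta)$. By Lemma \ref{L:holder}, $e^{-Cm}\le r(y)\le\eta$ for all $y$.

Start at $y=x$. If the closed ball $\overline B(y,r(y))$ contains a point $y'$ with $r(y')<r(y)/2$, move to $y'$ and repeat. Each move has $\rho_m$-length at most $\eta$, and there are $O(m)$ moves. We thus reach a point $y$ with $\rho_m(x,y)=O(1/m)$ such that $r(y')\ge r(y)/2$ on $\overline B(y,r(y))$. For large $m$ it follows that
$$B(y,3r(y)/2)\subset B_m(y,2\eta)\subset B_m(x,\epsilon).$$
By the maximality of $r(y)$, there is $j<m$ with $\diam f^j(B(y,r(y)))\ge\eta$. Now apply the second inequality of (Q3) to $f^j$ on $B(y,3r(y)/2)$.
\end{proof}

\begin{proposition}\label{P:upper}
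For every continuous $\varphi:J\to\R$ we have $P(\varphi)\le\Lambda(\varphi)$.
\end{proposition}

\begin{proof}
Let $\widetilde\varphi$ be a continuous extension of $\varphi$ to $M$, with modulus of continuity $\omega$. Define $\widetilde Z_m$ and $\widetilde\Lambda$ as before, with maxima taken over $M$. If $E\subset J$ is $2\epsilon$-separated for $\rho_m$, then the balls $B_m(x,\epsilon)$, $x\in E$, are disjoint. For large $m$, Lemma \ref{L:bowen} and a change of variables give
\begin{align*}
c\,m^{-2n}e^{-m\omega(\epsilon)}\sum_{x\in E}e^{S_m\varphi(x)}&\le K\sum_{j<m}\int_Me^{S_m\widetilde\varphi}\det Df^j\\
&=K\sum_{j<m}\int_M(\LL_{\widetilde\varphi}^j1)\,e^{S_{m-j}\widetilde\varphi}\le K\vol(M)\sum_{j<m}\widetilde Z_j\widetilde Z_{m-j}.
\end{align*}
Letting $m\to\infty$ and then $\epsilon\to0$, we get $P(\varphi)\le\widetilde\Lambda\le\frac1N\log\widetilde Z_N$ for every $N$.

Apply this to the extensions $\widetilde\varphi-k\rho(\cdot,J)$. Since $f^{-1}(J)=J$, the corresponding continuous functions $\LL^N1$ decrease, as $k\to\infty$, to $\LL_\varphi^N1$ on $J$ and to $0$ off $J$. By compactness their maxima tend to $Z_N$. Hence $P(\varphi)\le\frac1N\log Z_N$ for every $N$.
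\end{proof}

\section{The spectral gap}\label{S:gap}

Throughout this section $\varphi$ is $\beta$-H\"older, $\LL:=\LL_\varphi$, and $0<s<\alpha\beta$. Functions are allowed to take complex values.

\subsection{The function space}

For $t\ge1$, let $\UU_t$ be the family of Borel subsets of $M$ which can be covered, for some $k\ge1$, by $k$ balls of radius $(2k)^{-t}$. Note that
\begin{equation}\label{E:vol}
\vol(U)\le C2^{-t}\qquad\text{for }U\in\UU_t.
\end{equation}
For $T\ge1$ and $v\in C(M)\cap W^{1,n}(M)$, define
$$|v|_T:=\max\Big\{T^2\|\nabla v\|_{L^n(M)},\ \sup_{t\ge1}\sup_{U\in\UU_t}t^2\|\nabla v\|_{L^n(U)}\Big\}.$$
Only the values $t\ge T$ matter in the supremum, and different $T$ give equivalent seminorms. By \eqref{E:vol} we have $|v|_T\le C_T\Lip(v)$. By Poincar\'e's inequality, the mean oscillation of $v$ on a ball of radius $2^{-j}$ is at most $Cj^{-2}|v|_T$. Summing over $j$, we obtain
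\begin{equation}\label{E:modulus}
|v(x)-v(y)|\le\frac{C|v|_T}{\log(1/\rho(x,y))}\qquad\text{for small }\rho(x,y).
\end{equation}

\begin{definition}
For $u\in C(J)$ and $\tau>0$, put
$$E(\tau,u):=\inf_v\big(\|u-v\|_{C(J)}+\tau|v|_T\big),\qquad[u]_T:=\sup_{\tau>0}\tau^{-s}E(\tau,u).$$
Let $\BB$ be the space of those $u$ for which the norm $\|u\|_\infty+[u]_T$ is finite.
\end{definition}

Changing $T$ replaces this norm by an equivalent one. Composing $v$ with the nearest point projection onto a closed disc, we see that the infimum may be restricted to functions with $\max_M|v|\le\|u\|_\infty$.

\begin{lemma}\label{L:space}
The space $\BB$ is complete, contains $C^s(J)$ continuously, and embeds compactly in $C(J)$. It is closed under post-composition with Lipschitz functions, and
\begin{equation}\label{E:algebra}
[u_1u_2]_T\le\|u_1\|_\infty[u_2]_T+\|u_2\|_\infty[u_1]_T.
\end{equation}
\end{lemma}

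\begin{proof}
Each $E(\tau,\cdot)$ is a seminorm bounded by $\|\cdot\|_\infty$. So $[\cdot]_T$ is lower semicontinuous on $C(J)$, which gives completeness.

A function $u\in C^s(J)$ has an $s$-H\"older extension to $M$. Smoothing it at scale $\tau\le1$ produces $v$ with $\|u-v\|_{C(J)}+\tau\Lip(v)\le C\tau^s\|u\|_{C^s}$. Hence $C^s(J)\subset\BB$.

By \eqref{E:modulus}, for each $\tau$ the unit ball of $\BB$ lies within $2\tau^s$ of a bounded equicontinuous family. It is therefore totally bounded in $C(J)$. The last two claims follow by applying the chain rule and the product rule to the approximating functions.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{P:LY}
Let $N\ge1$, and put
$$R:=\frac{D_N(1+N\log_2d)}{c_0},\qquad\kappa_N:=R^2\Big(\frac{KW_N}{Z_N}\Big)^{1/n}.$$
There are $T=T(N)$ and $C_N$ such that for all $u\in\BB$,
$$[\LL^Nu]_T\le3Z_N\kappa_N^s\,[u]_T+C_N\|u\|_\infty.$$
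\end{proposition}

\begin{proof}
Let $g:=f^N$, and choose $T\ge R$ with $2^{-T}\le r_N$. The constant $C_N$ may change from line to line.

\smallskip
\textbf{Step 1. A Lipschitz weight.} Take a non-negative Lipschitz function on $M$ which lies between $e^{S_N\varphi}$ and $2e^{S_N\varphi}$ on $J$. Multiply it by $\max\{0,1-k\rho(\cdot,J)\}$ with $k$ large. As at the end of the proof of Proposition \ref{P:upper}, this gives a Lipschitz function $w\ge0$, supported in $V_N$, with
$$w\ge e^{S_N\varphi}\ \text{on }J,\qquad\max_Mw\le3W_N,\qquad\max_Mg_*w\le3Z_N.$$
Put $\mathcal Tv:=g_*(wv)$. This operator also acts on $C(J)$, with norm at most $3Z_N$.

\smallskip
\textbf{Step 2. The energy.} For non-negative numbers $\xi(x)$, H\"older's inequality gives
$$\sum_{g(x)=y}w(x)\xi(x)\le(3Z_N)^{1-1/n}(3W_N)^{1/n}\Big(\sum_{g(x)=y,\ x\in V_N}\xi(x)^n\Big)^{1/n}.$$
We use this in (Q5), with $\xi=|\nabla v|\,\|Dg^{-1}\|$. Then we change variables, noting that $\|Dg^{-1}\|^n\det Dg\le K$. The term containing $\nabla w$ is treated in the same way. For every Borel set $U$, with $U':=V_N\cap g^{-1}(U)$, we obtain
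\begin{equation}\label{E:energy}
\|\nabla\mathcal Tv\|_{L^n(U)}\le3Z_N\Big(\frac{KW_N}{Z_N}\Big)^{1/n}\|\nabla v\|_{L^n(U')}+C_N\vol(U')^{1/n}\max_M|v|.
\end{equation}

Let $t\ge T$, and suppose that $U$ is covered by $k$ balls of radius $(2k)^{-t}$. By Lemma \ref{L:pullback}, $U'$ is covered by $d^Nk$ balls of radius $(2k)^{-c_0t/D_N}$. Since $2d^Nk\le(2k)^{1+N\log_2d}$, this radius is at most $(2d^Nk)^{-t/R}$. Thus $U'\in\UU_{t/R}$, and so $t^2\|\nabla v\|_{L^n(U')}\le R^2|v|_T$. Also $t^2\vol(U')^{1/n}\le C_N$ by \eqref{E:vol}. Applying \eqref{E:energy} to these sets $U$ and to $U=M$, we conclude that
\begin{equation}\label{E:strong}
|\mathcal Tv|_T\le3Z_N\kappa_N|v|_T+C_N\max_M|v|.
\end{equation}

\smallskip
\textbf{Step 3. Interpolation.} Approximating $\mathcal Tu$ by $\mathcal Tv$, where $\max_M|v|\le\|u\|_\infty$, we get from \eqref{E:strong}
$$E(\tau,\mathcal Tu)\le3Z_NE(\kappa_N\tau,u)+C_N\tau\|u\|_\infty.$$
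We use this for $\tau\le1$, and the bound $E(\tau,\mathcal Tu)\le3Z_N\|u\|_\infty$ for $\tau>1$. Hence
$$[\mathcal Tu]_T\le3Z_N\kappa_N^s[u]_T+C_N\|u\|_\infty.$$
Finally, $\LL^Nu=\mathcal T(qu)$ with $q:=e^{S_N\varphi}/w$. On $J$ we have $0<q\le1$, and $q\in\BB$ by Lemmas \ref{L:holder} and \ref{L:space}. The claim now follows from \eqref{E:algebra}.
\end{proof}

Taking $N=1$, we see that $\LL$ is bounded on $\BB$. We use Hennion's theorem \cite{He} in the following form. Suppose that an operator $S$ is bounded for a Banach norm $\|\cdot\|$ and for a weaker norm $\|\cdot\|'$, that the $\|\cdot\|$-unit ball is totally bounded for $\|\cdot\|'$, and that $\|Su\|\le a\|u\|+C\|u\|'$. Then the essential spectral radius of $S$ is at most $a$.

Apply this to $\LL^N$, take $N$-th roots and let $N\to\infty$. By Corollary \ref{C:subexp}, the factor $R$ is subexponential in $N$. Therefore
\begin{equation}\label{E:ess}
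\log r_{\rm ess}(\LL)\le\Lambda(\varphi)-\frac sn\big(\Lambda(\varphi)-A(\varphi)\big).
\end{equation}

\subsection{The leading eigenvalue}

\begin{proposition}\label{P:gap}
Suppose that $A(\varphi)<\Lambda(\varphi)$. Then $e^{\Lambda(\varphi)}$ is an algebraically simple eigenvalue of $\LL$ on $\BB$, with a strictly positive eigenfunction $h$. The rest of the spectrum lies in a disc of smaller radius.
\end{proposition}

\begin{proof}
Subtracting a constant, assume that $\Lambda(\varphi)=0$. The spectral radius is at least $1$, since $Z_m\ge1$. No eigenvalue has modulus greater than $1$, since $\|\LL^mu\|_\infty\le Z_m\|u\|_\infty$. By \eqref{E:ess}, the spectral radius equals $1$, and the spectrum on the unit circle consists of finitely many isolated eigenvalues of finite multiplicity.

For $|z|>1$, positivity gives $|(z-\LL)^{-1}u|\le\|u\|_\infty\,(|z|-\LL)^{-1}1$. Taking for $u$ an eigenfunction with eigenvalue of modulus one, we see that $(z-\LL)^{-1}1$ is unbounded as $z\downarrow1$. So it has a pole at $1$. Its leading Laurent coefficient $h\in\BB$ is non-zero, non-negative, and satisfies $\LL h=h$. The zero set of $h$ is closed and backward invariant, hence empty by Lemma \ref{L:dense}.

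By Lemma \ref{L:space} we have $1/h\in\BB$, so $\LL$ is conjugate on $\BB$ to the operator $\PP u:=\LL(hu)/h$. The value $\PP u(y)$ is an average of $u$ over $f^{-1}(y)$ with positive weights. Thus $\PP$ does not increase the uniform norm, which excludes non-trivial Jordan blocks on the unit circle. Moreover, every continuous function fixed by some $\PP^k$ is constant. Indeed, the set where its real (or imaginary) part is maximal is closed and backward invariant under $f^k$, so Lemma \ref{L:dense} applies.

Now let $\PP u=\zeta u$, with $|\zeta|=1$ and $u\in\BB\setminus\{0\}$. The set where $|u|$ is maximal is backward invariant, so $|u|$ is constant. Equality in the triangle inequality then gives $u=\zeta\,u\circ f$. Consequently $\PP(u^k)=\zeta^ku^k$ for all $k$, and $u^k\in\BB$. There are only finitely many eigenvalues of modulus one, so $\zeta^k=1$ for some $k\geq 1$. Then $\PP^ku=u$, whence $u$ is constant and $\zeta=1$.
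\end{proof}

\section{Existence and uniqueness of equilibrium states}\label{S:eq}

Let $\varphi$ be H\"older with $A(\varphi)<\Lambda(\varphi)$. The normalized operator is $\PP u=f_*(pu)$, where
\begin{equation}\label{E:p}
p:=e^{\varphi-\Lambda(\varphi)}\frac h{h\circ f}.
\end{equation}
Since $\PP$ is positive and $\BB$ is dense in $C(J)$, Proposition \ref{P:gap} provides a probability measure $\mu$ on $J$ with $\PP^*\mu=\mu$, and constants $C>0$ and $\theta<1$, such that
\begin{equation}\label{E:conv}
\Big\|\PP^mu-\int u\,d\mu\Big\|_\BB\le C\theta^m\|u\|_\BB.
\end{equation}
From $\PP(u\cdot\chi\circ f)=\chi\,\PP u$ we get
\begin{equation}\label{E:dual}
\int u\,(\chi\circ f)\,d\mu=\int\chi\,\PP u\,d\mu.
\end{equation}
In particular $\mu\in M(f)$. If $u\ge0$ is continuous and non-zero, then $\sum_m\PP^mu>0$ everywhere by Lemma \ref{L:dense}, so $\int u\,d\mu>0$. Thus the support of $\mu$ is $J$.

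\begin{lemma}\label{L:eq}
If $\varphi$ is H\"older and $A(\varphi)<\Lambda(\varphi)$, then $P(\varphi)=\Lambda(\varphi)$, and $\mu$ is an equilibrium state.
\end{lemma}

\begin{proof}
By \eqref{E:dual}, the conditional measure of $\mu$ on the fiber of $f$ through $x$ gives the point $x$ the mass $i(x,f)p(x)$. By Lemma \ref{L:null}, $i(x,f)=1$ almost everywhere. Let $\mathcal A$ be the Borel $\sigma$-algebra of $J$. For every finite partition $\xi$,
$$h_\mu(f)\ge H_\mu\Big(\xi\,\Big|\bigvee_{j\ge1}f^{-j}\xi\Big)\ge H_\mu(\xi\,|\,f^{-1}\mathcal A).$$
Letting the mesh of $\xi$ tend to zero, we find
$$h_\mu(f)\ge-\int\log p\,d\mu=\Lambda(\varphi)-\int\varphi\,d\mu.$$
Together with Proposition \ref{P:upper}, this proves both claims.
\end{proof}

By Proposition \ref{P:upper} and Lemma \ref{L:eq}, \emph{a H\"older potential is hyperbolic if and only if $A(\varphi)<\Lambda(\varphi)$.} This condition is open in the uniform norm.

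\begin{proof}[Proof of Theorem \ref{T:main} (1)--(4)]
Put $\mu_\varphi:=\mu$. We have seen that it is an equilibrium state with support $J$ which vanishes on $B_f$. Its entropy is at least $P(\varphi)-A(\varphi)>0$.

Let $\psi$ be H\"older, and take $s$ small enough for both $\varphi$ and $\psi$. By \eqref{E:algebra}, the operator $\LL_{\varphi+t\psi}:u\mapsto\LL_\varphi(e^{t\psi}u)$ depends analytically on $t$. For small real $t$ its leading eigenvalue is $e^{P(\varphi+t\psi)}$. This eigenvalue is simple and isolated, so $P(\varphi+t\psi)$ is analytic near $t=0$. Any equilibrium state $\nu$ of $\varphi$ satisfies $P(\varphi+t\psi)\ge P(\varphi)+t\int\psi\,d\nu$ for all $t$. Therefore
\begin{equation}\label{E:deriv}
\int\psi\,d\nu=\frac d{dt}\Big|_{t=0}P(\varphi+t\psi).
\end{equation}
H\"older functions are dense in $C(J)$, so $\nu$ is unique. This proves (1). Claim (2) follows from \eqref{E:conv}, \eqref{E:dual} and Lemma \ref{L:space}.

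For (3) and (4) we use Gordin's decomposition \cite{Go}. Since $\int\psi\,d\mu_\varphi=0$, the series $u:=\sum_{j\ge1}\PP^j\psi$ converges uniformly. The continuous function $\eta:=\psi+u-u\circ f$ satisfies
\begin{equation}\label{E:gordin}
\PP\eta=0,\qquad S_m\psi=S_m\eta+u\circ f^m-u.
\end{equation}
By \eqref{E:dual} and (2), $(\eta\circ f^m)_{m\ge0}$ is a bounded, stationary, ergodic sequence of reverse martingale differences. Such a sequence obeys the central limit theorem \cite{Go} and the law of the iterated logarithm \cite{CM}, with variance $\int\eta^2d\mu_\varphi$. Since $S_m\psi-S_m\eta$ is uniformly bounded, (3) and (4) hold with $\sigma^2=\int\eta^2d\mu_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criteria}]
In case (1) we have $\Lambda(\varphi)\ge\log d+\min\varphi>\max\varphi\ge A(\varphi)$.

In case (2), suppose that $\varphi$ is not hyperbolic. Normalize it so that $A(\varphi)=\Lambda(\varphi)=0$. For $z\in J$, the oscillation of $S_m\varphi$ over the points of $J$ in any one component of $f^{-m}(B(z,r))$ is uniformly bounded. By (Q1), $\LL^m1(x)\ge c\,\LL^m1(z)$ for all $x\in J\cap B(z,r)$.

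Let $z$ be a maximum point of $\LL^m1$. By Lemma \ref{L:dense} and compactness, every $y\in J$ has a preimage in $B(z,r)$ of some order $j\le j_0$, where $j_0$ does not depend on $y$ or $z$. Hence $Z_j\,\LL^m1(y)\ge\LL^{m+j}1(y)\ge c'Z_m$, and so $\min\LL^m1\ge c''Z_m$. The sequence $\min\LL^m1$ is supermultiplicative and $\Lambda(\varphi)=0$, so $\min\LL^m1\le1\le Z_m$. We conclude that
$$C^{-1}\le\LL^m1\le C\quad\text{and}\quad e^{S_m\varphi}\le C\qquad\text{on }J,\text{ for all }m.$$

Fix $m$. As $A(\varphi)=0$, there is $x\in J$ with $S_m\varphi(x)\ge0$. Then $b_j:=e^{S_{m-j}\varphi(f^j(x))}\ge C^{-1}$ for $0\le j\le m$. Put $a_j:=b_j\,\LL^j1(f^j(x))$. Counted with multiplicity, the point $f^{j+1}(x)$ has $d$ preimages, one of which is $f^j(x)$. Therefore
$$a_{j+1}\ge a_j+(d-1)\,e^{\min\varphi}\,C^{-2}.$$
For large $m$ this contradicts $a_m=\LL^m1(f^m(x))\le C$.
\end{proof}

\section{The cohomological equation and large deviations}\label{S:cohom}

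\begin{proof}[Proof of Theorem \ref{T:main} (5) and (6)]
If $\sigma=0$, then the function $\eta$ in \eqref{E:gordin} vanishes almost everywhere. It is continuous and $\mu_\varphi$ has full support, so $\eta=0$ and $\psi=u\circ f-u$. Conversely, a continuous coboundary has bounded Birkhoff sums, so its variance is zero.

Suppose that $\mu_\varphi=\mu_{\varphi'}$. Let $h'$ be the eigenfunction for $\varphi'$, and define $p'$ by \eqref{E:p}. Both $i(\cdot,f)p$ and $i(\cdot,f)p'$ describe the conditional measures of $\mu_\varphi$ on the fibers of $f$. Hence $p=p'$ almost everywhere, and then everywhere on $J$. With $u:=\log(h/h')$, this reads
$$\varphi-\varphi'=u\circ f-u+P(\varphi)-P(\varphi').$$
The converse holds because a continuous coboundary has zero integral against every invariant measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (7)]
Let $I\subset\R\setminus\{0\}$ be an open interval around $t$ on which $\varphi+\tau\psi$ is hyperbolic, and put $Q(\tau):=P(\varphi+\tau\psi)-P(\varphi)$. By \eqref{E:deriv}, $Q$ is analytic on $I$ and $Q'(t)=a$. It is also strictly convex there. Otherwise two of the potentials $\varphi+\tau\psi$ would share their equilibrium state, and (6) and (5) would give $\sigma=0$.

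Since $\PP^*\mu_\varphi=\mu_\varphi$,
$$\int e^{\tau S_m\psi}\,d\mu_\varphi=e^{-mP(\varphi)}\int\frac{\LL^m_{\varphi+\tau\psi}h}h\,d\mu_\varphi.$$
For $\tau\in I$, compare $h$ with the positive eigenfunction of $\LL_{\varphi+\tau\psi}$. This shows that the integral is comparable to $e^{mQ(\tau)}$, with constants independent of $m$. The upper bound in (7) now follows from Markov's inequality.

For the lower bound, take $\tau\in I$ with $|\tau|>|t|$, so that $tQ'(\tau)>ta$. Consider the probability measures proportional to $e^{\tau S_m\psi}\mu_\varphi$. By Markov's inequality and the differentiability of $Q$ at $\tau$, the mass they give to $\{|S_m\psi/m-Q'(\tau)|<\epsilon\}$ tends to $1$ for every $\epsilon>0$. It follows that
$$\liminf_{m\to\infty}\frac1m\log\mu_\varphi\{tS_m\psi\ge tam\}\ge Q(\tau)-\tau Q'(\tau).$$
Letting $\tau\to t$ completes the proof.
\end{proof}

\end{document}
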